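\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{method}{Method}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title{Linearly implicit methods of high order for the long time sampling of the semilinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
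\maketitle

\begin{abstract}
We study time integrators for sampling the invariant measure of the semilinear heat equation driven by space-time white noise. In 2016, Br\'ehier and Vilmart introduced a post-processed method intended to raise the order from $1/2$ to almost $3/2$. They proved this order in a linear case, and the nonlinear case remained open. We settle it in the negative: for every smooth non-affine nonlinearity with bounded derivatives that satisfies their dissipativity condition, the order is exactly $1/2$. An integration by parts against the Gibbs measure reveals the missing order condition, which involves all frequencies. The same approach leads to a post-processed method with one evaluation of the nonlinearity per step and error $\OO(h^2\log(1/h))$. We also construct linearly implicit Runge--Kutta methods of any order for the invariant measure. The new methods approximate the original dynamics, and use neither a change of equation nor an accept-reject step.
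\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the order at which a time integrator can sample the invariant measure of a parabolic equation with white noise. Let $\Lambda=-\partial_x^2$ on $(0,1)$ with Dirichlet boundary conditions, let $W$ be a cylindrical Wiener process on $L^2(0,1)$, and let $F(u)=f\circ u$ for a smooth function $f\colon\R\to\R$. We consider
\begin{equation}\label{eq:SPDE}
\dd u(t)=\big(-\Lambda u(t)+F(u(t))\big)\dd t+\dd W(t).
\end{equation}
If $\sup|f'|<\pi^2$, this equation is ergodic, and its invariant law is the Gibbs measure~\cite{DPZ}
\begin{equation}\label{eq:Gibbs}
\dd\mu_\infty=\rho\,\dd\nu,\qquad \nu=\NN\big(0,(2\Lambda)^{-1}\big),\qquad
\rho(u)=\frac1Z\exp\Big(2\int_0^1U(u(x))\dd x\Big),\quad U'=f.
\end{equation}
Given a one-step method $(X_n)$ with step $h$, and a post-processor $X_N\mapsto\overline X_N$ applied after the last step, the error for the invariant measure is
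\[
e(\varphi,h)=\lim_{N\to\infty}\E[\varphi(\overline X_N)]-\int\varphi\,\dd\mu_\infty .
\]
The method has order $p$ if $e(\varphi,h)=\OO(h^p)$ for all smooth test functions $\varphi$.

The roughness of the noise reduces the order of the classical schemes. For the linearly implicit Euler method, one obtains the orders below $1/2$~\cite{B14}. A modification of its noise gives the same orders in total variation~\cite{B22}. Sampling the stochastic convolution exactly gives strong order almost one on finite time intervals~\cite{DGK}. In finite dimension, the order for the invariant measure can exceed the weak order~\cite{LM,AVZ,V15}, and Br\'ehier and Vilmart~\cite{BV} used this to design a post-processed method for~\eqref{eq:SPDE} with all orders below $3/2$ as its target. They proved order two in fixed finite dimension, and the orders below $3/2$ for a linear equation. The nonlinear equation was treated by numerical experiments, and to our knowledge the order in that case has not been determined.

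More recently, Br\'ehier, Busnot Laurent, Debussche and Vilmart~\cite{BBDV} obtained orders one and two by preconditioning, that is, by replacing~\eqref{eq:SPDE} with a more regular equation that has the same invariant measure (see also~\cite{HSV}). These are the highest orders we know for unadjusted integrators. Metropolis-adjusted methods~\cite{BRSV,BPSS} have no bias, but they evaluate the potential and reject steps, and we do not consider them here.

We prove three results.
\begin{enumerate}
\item The method of~\cite{BV} has order exactly $1/2$ when $f$ is not affine. We compute the leading term of its error (Theorem~\ref{thm:half} and Corollary~\ref{cor:BV}).
\item A different choice of noise, still with one evaluation of $F$ per step, gives the error $\OO(h^2\log(1/h))$ (Theorem~\ref{thm:two}). This exceeds the order sought in~\cite{BV}. Up to the logarithm, it is the order that~\cite{BBDV} reaches by changing the equation.
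\item For every $p$, there is a linearly implicit integrator for~\eqref{eq:SPDE} with finitely many evaluations of $F$ per step and order $p$ in Wasserstein distance (Theorem~\ref{thm:any}). Thus there is no order barrier for the invariant measure.
\end{enumerate}

Our starting point is the approach used by Busnot Laurent and Mac\'e~\cite{BLM} on Riemannian manifolds, which builds on~\cite{AVZ,V15}. The defect of one step is integrated against the Gibbs measure, it is simplified by repeated integrations by parts, and the method and its post-processor are chosen to cancel what remains. There, the defect is first expanded in powers of $h$. This is impossible for~\eqref{eq:SPDE}, because $h\Lambda$ is not small. We therefore integrate by parts without expanding the linear part, and we expand only in the size of the noise of one step. The defect is converted into a bias through a Poisson equation, as in~\cite{MST,BK}.

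Section~\ref{sec:main} contains the assumptions, the methods and the main results. Section~\ref{sec:poisson} gives estimates, uniform in $h$, for the Poisson equation of the numerical chain. The integrations by parts are carried out in Section~\ref{sec:ibp}, and the methods of arbitrary order are analysed in Section~\ref{sec:any}. Section~\ref{sec:conclusion} discusses the limits of the results.

\section{Preliminaries, order conditions and new integrators}\label{sec:main}

\subsection{Setting and assumptions}

Let $\CC=C([0,1])$ with the supremum norm $\norm{\cdot}$. We write $\norm{\cdot}_1$ and $\norm{\cdot}_2$ for the norms of $L^1$ and $L^2$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$, and $|v|$ for the pointwise absolute value. The eigenpairs of $\Lambda$ are $\lambda_k=\pi^2k^2$ and $e_k(x)=\sqrt2\sin(k\pi x)$. An operator is called diagonal if it is diagonal in this basis, and $A(x,y)$ denotes the kernel of $A$. We set
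\[
J=(I+h\Lambda)^{-1},\qquad \Gamma=(2\Lambda)^{-1},\qquad t_n=nh,\qquad\text{so that}\quad 2(I-J)\Gamma=hJ.
\]
The $\xi_n,\xi_n'$ are independent standard white noises on $L^2(0,1)$, and $X_0\in\CC$ is deterministic.

\begin{assumption}\label{ass:f}
The function $f$ is smooth, each of its derivatives of order at least one is bounded, and $L=\sup|f'|<\lambda_1$.
\end{assumption}

This assumption is in force throughout. The inequality $L<\lambda_1$ is the dissipativity condition of~\cite{BV}. Test functions belong to $C^5_b(\CC)$, the space of functions with bounded continuous Fr\'echet derivatives of orders $0$ to $5$. This space contains the restrictions of the functions in $C_b^5(L^2)$, as well as $\int_0^1g(u(x))\dd x$ and $g(u(x_0))$ for $g\in C_b^\infty(\R)$. All estimates hold for $h$ small enough. Constants may depend on $f$, $\varphi$ and the coefficients of the method, but not on $h$, $n$ or $X_0$.

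\subsection{An order condition over all frequencies}

We first consider the post-processed methods
\begin{equation}\label{eq:class}
\begin{aligned}
H_n&=X_n+\sqrt h\,a(h\Lambda)\xi_n,\\
X_{n+1}&=JX_n+hJF(H_n)+\sqrt h\,b(h\Lambda)\xi_n,\\
\overline X_N&=X_N+\sqrt h\,c(h\Lambda)\xi_N .
\end{aligned}
\end{equation}
Let $\mathcal R$ be the linear span of the functions $s\mapsto(1+\theta s)^{-k}$, with $\theta>0$ and $k\geq1$ an integer.

\begin{assumption}\label{ass:method}
The functions $a,b,c$ are real, $a^2,b^2,c^2\in\mathcal R$, and
\[
\frac{b(s)^2}{1-(1+s)^{-2}}+c(s)^2=\frac1{2s},\qquad s>0.
\]
\end{assumption}

The identity says that the method samples $\nu$ exactly when $f=0$. Define
\[
\kappa_a=\frac1{2\pi}\int_\R a(\omega^2)^2\dd\omega,\qquad
\kappa_c=\frac1{2\pi}\int_\R c(\omega^2)^2\dd\omega,\qquad
M(u)=\int_0^1f'(u(x))\dd x .
\]

\begin{theorem}\label{thm:half}
Under Assumptions~\ref{ass:f} and~\ref{ass:method}, for all $\varphi\in C_b^5(\CC)$, the method~\eqref{eq:class} satisfies
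\[
e(\varphi,h)=(\kappa_a-\kappa_c)\Cov_{\mu_\infty}(\varphi,M)\,h^{1/2}+\OO(h^{2/3}).
\]
\end{theorem}

With $\theta_*=(3-\sqrt2)/2$ and $J_*=(I+\theta_*h\Lambda)^{-1}$, the method of~\cite{BV} reads
\begin{equation}\label{eq:BV}
\begin{aligned}
X_{n+1}&=J\Big(X_n+hF\big(X_n+\tfrac12\sqrt hJ_*\xi_n\big)+(1-\theta_*)\sqrt hJ_*\xi_n\Big)+\theta_*\sqrt hJ_*\xi_n,\\
\overline X_N&=X_N+\tfrac12\sqrt h\,(I+\tfrac h2\Lambda)^{-1/2}\xi_N .
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:BV}
For the method~\eqref{eq:BV},
\[
\kappa_a-\kappa_c=\frac1{16\sqrt{\theta_*}}-\frac{\sqrt2}8\approx-0.107 .
\]
If $f$ is not affine, the order is exactly $1/2$. This remains true if one only allows test functions $g(\langle u,e_1\rangle,\dots,\langle u,e_k\rangle)$ with $k\geq1$ and $g\in C_b^\infty(\R^k)$.
\end{corollary}

\begin{proof}
Since $J_*((1-\theta_*)J+\theta_*I)=J$, the method is of the form~\eqref{eq:class} with $a=\frac12(1+\theta_*s)^{-1}$, $b=(1+s)^{-1}$ and $c=\frac12(1+s/2)^{-1/2}$. Assumption~\ref{ass:method} holds because $\frac1{s(2+s)}+\frac1{2(2+s)}=\frac1{2s}$, and the two integrals are elementary.

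If $f$ is not affine, the continuous function $M$ is not constant on the support $\{u\in\CC:u(0)=u(1)=0\}$ of $\mu_\infty$. Its variance is therefore positive. The stated test functions are dense in $L^2(\mu_\infty)$, so one of them has nonzero covariance with $M$.
\end{proof}

\begin{remark}
In fixed dimension, the corresponding order condition is $a(0)^2=c(0)^2$, which~\eqref{eq:BV} satisfies. It cancels a term containing the trace $\sum_kD^2F[e_k,e_k]$. For~\eqref{eq:SPDE} this trace diverges, and about $h^{-1/2}$ modes contribute to the error. The condition becomes $\kappa_a=\kappa_c$. Its failure cannot be seen on a linear equation, where $M$ is constant.
\end{remark}

\subsection{Linearly implicit methods of high order}

The simplest way to satisfy the new condition is to take $a=c$.

\begin{method}[Post-processed method with one evaluation of $F$]\label{met:one}
With $\eta_n=\sqrt h\,J^{1/2}\xi_n$,
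\[
H_n=X_n+\tfrac12\eta_n,\qquad
X_{n+1}=J\big(H_n+hF(H_n)\big)+\tfrac12\eta_n,\qquad
\overline X_N=X_N+\tfrac12\eta_N .
\]
\end{method}

This is the Leimkuhler--Matthews scheme~\cite{LM}, in the post-processed form of~\cite{V15}, for the mobility $J$. The mobility tends to the identity as $h\to0$, so the limiting equation is unchanged. Square roots of resolvents already appear in the noise of~\cite{BV,B22}. As in those works, a Cholesky factor can replace the square root after discretisation in space, since only the covariance $hJ$ of $\eta_n$ matters.

\begin{theorem}\label{thm:two}
Under Assumption~\ref{ass:f}, there is $\gamma>0$ such that, for all $\varphi\in C_b^5(\CC)$, Method~\ref{met:one} satisfies
\[
\Big|\E[\varphi(\overline X_N)]-\int\varphi\,\dd\mu_\infty\Big|\leq Ch^2\log(1/h)+C(1+\norm{X_0})e^{-\gamma t_N}.
\]
\end{theorem}

Higher orders are obtained with more stages. Fix an integer $p\geq1$, finitely many nodes $\theta_i\in[0,\pi/2]$, and real coefficients $\alpha_{ij},\beta_j$.

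\begin{method}[Runge--Kutta method of order $p$]\label{met:any}
With $m_n=JX_n+\sqrt{h/2}\,J\xi_n$ and $\eta_n=\sqrt{h/2}\,J^{1/2}\xi_n'$,
\begin{align*}
H_n^{i,1}&=m_n+\cos(\theta_i)(X_n-m_n)+\sin(\theta_i)\eta_n,\\
H_n^{i,k+1}&=H_n^{i,1}+h\sum_j\alpha_{ij}JF(H_n^{j,k}),\qquad k=1,\dots,p-1,\\
X_{n+1}&=m_n+\eta_n+h\sum_j\beta_jJF(H_n^{j,p}).
\end{align*}
\end{method}

Replacing every stage by $X_n$ gives the modified Euler scheme of~\cite{B22} when $\sum_j\beta_j=1$. Let $\TT_q$ be the span of the functions $t^j\cos(kt)$ and $t^j\sin(kt)$ with integers $0\leq j,k\leq q$. The order conditions are $\beta_j\geq0$ and, for all $\tau\in\TT_{5p}$,
\begin{equation}\label{eq:conditions}
\sum_j\alpha_{ij}\tau(\theta_j)=\int_0^{\theta_i}\sin(\theta_i-t)\tau(t)\dd t,\qquad
\sum_j\beta_j\tau(\theta_j)=\int_0^{\pi/2}\cos(t)\tau(t)\dd t .
\end{equation}
They involve neither $f$ nor $h$. Let $\mathcal W_2$ be the quadratic Wasserstein distance for the supremum norm.

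\begin{theorem}\label{thm:any}
For every $p$, the order conditions have a solution. For any solution, under Assumption~\ref{ass:f}, there is $\gamma>0$ such that Method~\ref{met:any} satisfies
\[
\mathcal W_2\big(\mathrm{Law}(X_N),\mu_\infty\big)\leq Ch^p+C(1+\norm{X_0})e^{-\gamma t_N}.
\]
\end{theorem}

Both methods are integrators for~\eqref{eq:SPDE} itself.

\begin{proposition}\label{prop:consistency}
Let $W(t_{n+1})-W(t_n)$ equal $\sqrt h\,\xi_n$ in Method~\ref{met:one}, and $\sqrt{h/2}\,(\xi_n+\xi_n')$ in Method~\ref{met:any}. If $u(0)=X_0$, then for all $T>0$, $\max_{t_n\leq T}\E\norm{X_n-u(t_n)}_2^2\to0$ as $h\to0$.
\end{proposition}

\section{Error analysis for the invariant measure}\label{sec:poisson}

\subsection{Estimates for the resolvent and the noise}

Fix $\lambda\in(L,\lambda_1)$. The Dirichlet heat kernel is symmetric, nonnegative and bounded by the heat kernel of the line. We use the standard estimate
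\[
\norm{e^{-t\Lambda}}_{L^\infty\to L^\infty}+t^{1/2}\norm{e^{-t\Lambda}}_{L^1\to L^\infty}+t\norm{\Lambda e^{-t\Lambda}}_{L^\infty\to L^\infty}\leq Ce^{-\lambda t}.
\]
Insert it in the formula $J^n=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s}e^{-hs\Lambda}\dd s$. Then $J$ preserves positivity and is a contraction on $\CC$. Moreover, with $J_L=(1+hL)J$, there is $\gamma>0$ such that for $n\geq1$,
\begin{equation}\label{eq:resolvent}
\norm{J_L^n}\leq Ce^{-\gamma t_n},\qquad
J_L^n(x,y)\leq Ct_n^{-1/2}e^{-\gamma t_n},\qquad
\norm{J^{n-1}(I-J)}\leq \frac Cne^{-\gamma t_n}.
\end{equation}
By symmetry, the first bound also holds on $L^1$. The same formula gives
\begin{equation}\label{eq:unimodal}
J^n(x,y)\leq k_n(x-y),
\end{equation}
where $k_n$ is a mixture of centred Gaussian densities and $k_n(0)\leq Ct_n^{-1/2}$.

We measure the effect of a perturbation over time with the norm
\[
[v]=h\sum_{n\geq0}\norm{J^nv}.
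\]
From~\eqref{eq:resolvent},
\begin{equation}\label{eq:bracket}
[v]\leq C\norm v,\quad [Jv]\leq C\norm v_1,\quad [J(\cdot,x)]\leq C,\quad [(I-J)v]\leq Ch\log(1/h)\norm v .
\end{equation}

For $r\in\mathcal R$, the kernel of $r(-h\partial_x^2)$ on the line is $h^{-1/2}k((x-y)/\sqrt h)$, where $k$ is continuous and decays exponentially. By the method of images, $r(h\Lambda)$ is bounded on $\CC$ uniformly in $h$, its kernel is $\OO(h^{-1/2})$, and
\begin{equation}\label{eq:images}
\int_0^1\Big|h\,r(h\Lambda)(x,x)-\frac{\sqrt h}{2\pi}\int_\R r(\omega^2)\dd\omega\Big|\dd x\leq Ch .
\end{equation}

A centred Gaussian variable is called \emph{small} if its covariance is diagonal and bounded by $ChJ$. All the noise terms in~\eqref{eq:class} and in Method~\ref{met:any} are small.

\begin{lemma}\label{lem:small}
If $\zeta$ is small, then for all fixed $k\geq1$ and $A>0$,
\[
(\E\norm\zeta^k)^{1/k}\leq Ch^{2/9},\qquad \big(\E\,[\zeta]^k\big)^{1/k}\leq Ch^{1/2},\qquad \E e^{A\norm\zeta_2^2}\leq C.
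\]
\end{lemma}

\begin{proof}
Let $Y$ be centred Gaussian with diagonal covariance $(q_j)$. Then $Y(0)=0$ and $\E|Y(x)-Y(y)|^2\leq C|x-y|^{1/9}\sum_jj^{1/9}q_j$. Kolmogorov's criterion gives
\begin{equation}\label{eq:kolmogorov}
(\E\norm Y^k)^{1/k}\leq C\Big(\sum_jj^{1/9}q_j\Big)^{1/2}.
\end{equation}
For $Y=J^n\zeta$, we have $q_j\leq Ch(1+t_{n+1}\lambda_j)^{-1}(1+h\lambda_1)^{-n}$. Hence
\[
(\E\norm{J^n\zeta}^k)^{1/k}\leq Ch^{1/2}t_{n+1}^{-5/18}(1+h\lambda_1)^{-n/2}.
\]
Take $n=0$ for the first bound and sum over $n$ for the second. The third holds because the trace of $hJ$ tends to zero.
\end{proof}

A function of $u$ is called \emph{moderate} if it is bounded by $C(1+\norm u)^Ce^{\lambda\norm u_2^2}$. Since $\lambda<\lambda_1$, H\"older's inequality and~\eqref{eq:kolmogorov} bound its expectation uniformly over the centred Gaussian laws with diagonal covariance at most $\Gamma$.

We have $\rho(u)\leq C\exp(L\norm u_2^2+C\norm u_2)$ and $L<\lambda$. By Young's inequality and Lemma~\ref{lem:small}, it follows that
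\begin{equation}\label{eq:moderate}
e^{Ch\norm u_2^2}\big(\E\,\rho(u+v+\zeta)^k\big)^{1/k}\quad\text{is moderate}
\end{equation}
whenever $\zeta$ is small and $\norm v_2\leq Ch(1+\norm u_2)$. This will make all our remainders integrable.

\subsection{The Poisson equation of the numerical chain}

Consider a method~\eqref{eq:class} satisfying Assumption~\ref{ass:method}, with transition operator $\PP$. From now on we subtract a constant from $\varphi$ so that $\int\varphi\,\dd\mu_\infty=0$. We write $\overline\varphi(u)=\E\varphi(u+\sqrt h\,c(h\Lambda)\xi_0)$.

Two trajectories driven by the same noise satisfy $|X_{n+1}-X'_{n+1}|\leq J_L|X_n-X'_n|$, so
\[
\norm{X_n-X_n'}\leq Ce^{-\gamma t_n}\norm{X_0-X_0'}.
\]
Let $Z_n$ be the trajectory for $f=0$ started at zero. Its covariance is at most $\Gamma$, and
\[
|X_{n+1}-Z_{n+1}|\leq J_L|X_n-Z_n|+hJ\big|F(Z_n+\sqrt h\,a(h\Lambda)\xi_n)\big|.
\]
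Thus $\E\norm{X_n}\leq C(1+\norm{X_0})$. These two estimates show that the laws of $X_n$ form a Cauchy sequence in the Wasserstein distance of order one. The limit $e(\varphi,h)$ therefore exists, does not depend on $X_0$, and satisfies
\begin{equation}\label{eq:ergodic}
|\PP^n\overline\varphi(u)-e(\varphi,h)|\leq C(1+\norm u)e^{-\gamma t_n}.
\end{equation}

The function $\Psi=h\sum_{n\geq0}(\PP^n\overline\varphi-e(\varphi,h))$ solves
\begin{equation}\label{eq:poisson}
h^{-1}(\PP\Psi-\Psi)=e(\varphi,h)-\overline\varphi .
\end{equation}
For every finite signed measure $\sigma$ with a finite first moment, we obtain
\begin{equation}\label{eq:identity}
e(\varphi,h)\,\sigma(1)=\sigma(\overline\varphi)+h^{-1}\sigma(\PP\Psi-\Psi).
\end{equation}
The last term plays the role of the conditions $A_j^*\dd\mu_\infty=0$ of~\cite{AVZ,BLM}.

\begin{proposition}\label{prop:derivatives}
The function $\Psi$ is of class $C^5$. Uniformly in $u\in\CC$, for $1\leq k\leq5$,
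\begin{equation}\label{eq:D}
|D^k\Psi(u)(v,w_2,\dots,w_k)|\leq C\,[v]\,\norm{w_2}\cdots\norm{w_k}.
\end{equation}
Moreover, with $J_x=J(\cdot,x)$,
\begin{equation}\label{eq:D3}
\int_0^1|D^3\Psi(u)(J_x,J_x,J_x)|\dd x\leq C\log(1/h).
\end{equation}
\end{proposition}

\begin{proof}
We differentiate $X_n$ with respect to $X_0=u$. All the bounds below are uniform in the noise. Let $U_{n,m}$ be the propagator from step $m$ to step $n$ of the recursion $v_{l+1}=J((1+hf'(H_l))v_l)$. Then $|U_{n,m}v|\leq J_L^{n-m}|v|$. The first derivative is
\[
DX_n(v)=U_{n,0}v=J^nv+h\sum_{m<n}U_{n,m+1}J\big(f'(H_m)J^mv\big).
\]
Consequently $\norm{DX_n}\leq Ce^{-\gamma t_n}$ and $h\sum_n\norm{DX_n(v)}\leq C[v]$. For $k\geq2$,
\begin{equation}\label{eq:higher}
D^kX_n=h\sum_{m<n}U_{n,m+1}JS_m^k .
\end{equation}
Here $S_m^k$ is a sum over the partitions of the $k$ directions into $j\geq2$ blocks. Each term is $f^{(j)}(H_m)$ times the product of the corresponding derivatives of $X_m$. Induction gives $\norm{S^k_m}\leq Ce^{-2\gamma t_m}$ and $\norm{D^kX_n}\leq Ce^{-\gamma t_n}$. Keeping the factor that contains $v$ and bounding the others uniformly, it also gives
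\[
h\sum_n\norm{D^kX_n(v,w_2,\dots,w_k)}\leq C[v]\norm{w_2}\cdots\norm{w_k}.
\]
The chain rule now yields the regularity of $\Psi$ and~\eqref{eq:D}.

For~\eqref{eq:D3}, let $v_n^x,v_n',v_n''$ be the first three derivatives of $X_n$ in the direction $J_x$. By~\eqref{eq:resolvent},
\[
\norm{v_n^x}\leq Ct_{n+1}^{-1/2}e^{-\gamma t_n},\qquad \norm{v_n^x}_1\leq Ce^{-\gamma t_n},\qquad
\norm{U_{n,m+1}J}_{L^1\to L^\infty}\leq Ct_{n-m}^{-1/2}e^{-\gamma t_{n-m}}.
\]
Since $S^2_m=f''(H_m)(v_m^x)^2$, equation~\eqref{eq:higher} gives $\norm{v_n'}\leq Ch\sum_{m<n}t_{n-m}^{-1/2}t_{m+1}^{-1/2}\leq C$. Next,
\[
\norm{S^3_m}_1=\norm{f'''(H_m)(v_m^x)^3+3f''(H_m)v_m^xv_m'}_1\leq C(1+t_{m+1}^{-1})e^{-\gamma t_m},
\]
so that $h\sum_n\norm{v_n''}\leq C\log(1/h)$. This controls the terms $D\overline\varphi(X_n)(v_n'')$ and $3D^2\overline\varphi(X_n)(v_n^x,v_n')$ of the chain rule.

The remaining term is $T(v_n^x,v_n^x,v_n^x)$, where $T=D^3\overline\varphi(X_n)$ does not depend on $x$. For $t_{n+1}\geq1$ it is at most $Ce^{-\gamma t_n}$. Otherwise, put $\delta=t_{n+1}^{1/2}$, fix $s\in[0,\delta)$, and let $w_i=v_n^{s+i\delta}$ for the points $s+i\delta\in[0,1]$. The function $k_{n+1}$ in~\eqref{eq:unimodal} is unimodal, has integral one and is bounded by $C/\delta$. Hence $\norm{\sum_i|w_i|}\leq C/\delta$.

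We use the classical averaging over signs for the diagonal of a multilinear form. Let $\epsilon_i,\epsilon_i'$ be independent uniform signs, and let $s_i$ be the sign of $T(w_i,w_i,w_i)$. Then
\[
\sum_i|T(w_i,w_i,w_i)|=\E_{\epsilon,\epsilon'}\,T\Big(\sum_i\epsilon_iw_i,\sum_i\epsilon_i'w_i,\sum_i\epsilon_i\epsilon_i's_iw_i\Big)\leq C\delta^{-3}.
\]
Integration over $s$ gives $\int_0^1|T(v_n^x,v_n^x,v_n^x)|\dd x\leq C/t_{n+1}$. Multiplying by $h$ and summing proves~\eqref{eq:D3}.
\end{proof}

\section{Order conditions by integration by parts}\label{sec:ibp}

\subsection{The integration by parts formula}

Each derivative $D^k\rho(u)$ is represented by a finite signed measure on $[0,1]^k$. Indeed, it is $\rho(u)$ times a sum of tensor products of the measures $2f^{(j-1)}(u(x))\dd x$, placed on the diagonal of $[0,1]^j$. Its total variation is at most $C(1+\norm u)^k\rho(u)$. The same description by measures applies to the weights $G$ built from $\rho$ below.

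Let $(Y,Y_\theta)$, $0\leq\theta\leq1$, be centred Gaussian pairs with diagonal covariances. Suppose that the marginal laws do not depend on $\theta$ and that the cross-covariance is $R_0+\theta R$. If $\Theta$ has bounded continuous derivatives of orders $1$ to $k$, then
\begin{equation}\label{eq:IBP}
\frac{\dd^k}{\dd\theta^k}\E[G(Y)\Theta(Y_\theta)]
=\E\int D^k\Theta(Y_\theta)\big(R(\cdot,x_1),\dots,R(\cdot,x_k)\big)\,D^kG(Y)(\dd x_1\cdots\dd x_k).
\end{equation}
In finite dimension, this is the Gaussian interpolation formula obtained by $k$ integrations by parts (see~\cite{HPS}). In our applications it follows by truncating the Fourier series. The Gaussian series converge in $\CC$ with all moments by~\eqref{eq:kolmogorov}, the series of the kernel $R$ converges uniformly, and the bounds leading to~\eqref{eq:moderate} give uniform integrability.

\subsection{The term of order one half}

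\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $X\sim\NN(0,\Gamma_h)$ with $\Gamma_h=\Gamma-hc(h\Lambda)^2$. By Assumption~\ref{ass:method}, this law is invariant for the method with $f=0$. We use~\eqref{eq:identity} with $\sigma(\psi)=\E[\rho(X)\psi(X)]$, and we write $\mathrm{c}_\varphi=\Cov_{\mu_\infty}(\varphi,M)$.

\emph{Step 1: the post-processor.} Let $\chi\sim\NN(0,hc(h\Lambda)^2)$ be independent of $X$, so that $X+\chi\sim\nu$. Up to a remainder of order $\norm\chi^3$,
\[
\rho(X+\chi)-\rho(X)=\rho(X)\Big(2\langle F(X),\chi\rangle+2\langle F(X),\chi\rangle^2+\int_0^1f'(X)\chi^2\dd x\Big).
\]
Multiply by $\varphi(X+\chi)$ and take expectations. The remainder contributes $\OO(h^{2/3})$, by Lemma~\ref{lem:small} and~\eqref{eq:moderate}. An integration by parts turns the first term into
\[
2h\,\E\big[\rho(X)D\varphi(X+\chi)(c(h\Lambda)^2F(X))\big]=\OO(h),
\]
and the second term is also $\OO(h)$. In the third, we replace $\varphi(X+\chi)$ by $\varphi(X)$ at a cost $\OO(h^{2/3})$. By~\eqref{eq:images}, we obtain $\kappa_c\sqrt h\,\E[(\rho\varphi M)(X)]+\OO(h)$. Finally, $\E[(\rho\varphi M)(X)]=\mathrm c_\varphi+\OO(h^{2/9})$. The same computation applies with $1$ in place of $\varphi$, and so
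\begin{equation}\label{eq:step1}
\sigma(\overline\varphi)=-\kappa_c\,\mathrm c_\varphi\sqrt h+\OO(h^{2/3}),\qquad \sigma(1)=1+\OO(\sqrt h).
\end{equation}

\emph{Step 2: the linear part of one step.} Let $J_\theta=I-\theta(I-J)$ and $X_\theta=J_\theta X+\zeta_\theta$, where $\zeta_\theta$ is independent of $X$ with law $\NN(0,(I-J_\theta^2)\Gamma_h)$. This covariance is at most $hJ$, so $\zeta_\theta$ is small. We take $\zeta_1=\sqrt h\,b(h\Lambda)\xi_0$ and write $X^+=JX+\zeta_1$.

For a direction $v$ that depends only on $X$, we claim that
\begin{equation}\label{eq:freeze}
\E\big[D\Psi(X_\theta)(v)\,\big|\,X\big]=D\Psi(X)(v)+\OO\big(h^{2/3}(1+\norm X)\norm v\big).
\end{equation}
Indeed, by~\eqref{eq:D} and~\eqref{eq:bracket}, replacing $X_\theta$ by $X+\zeta_\theta$ costs $Ch\log(1/h)\norm X\norm v$. In the Taylor expansion in $\zeta_\theta$, the linear term has mean zero. The remainder is bounded by $C[\zeta_\theta]\norm{\zeta_\theta}\norm v$, and Lemma~\ref{lem:small} proves the claim.

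Let $A$ be either $1$ or $M$. Its gradient $\nabla A$ is $0$ or $f''(u)$, respectively. Apply~\eqref{eq:IBP} to the pair $(X,X_\theta)$, with $G=\rho A$ and
\[
R=-(I-J)\Gamma_h=-\tfrac h2J+h(I-J)c(h\Lambda)^2.
\]
The second part of $R$ contributes $\OO(h^2\log(1/h))$, by~\eqref{eq:bracket}. With~\eqref{eq:freeze}, we get
\begin{equation}\label{eq:linear}
\E\big[\rho A\,(\Psi(X^+)-\Psi(X))\big]=-h\,\E\big[\rho\,D\Psi\big(AJF+\tfrac12J\nabla A\big)\big]+\OO(h^{5/3}).
\end{equation}
Here and below, functions without a base point are evaluated at $X$.

\emph{Step 3: the nonlinear part.} Put $\chi'=\sqrt h\,a(h\Lambda)\xi_0$. One step from $X$ leads to $X^++hJF(X+\chi')$. Up to $\OO(h^{5/3})$ in the weighted expectation, the additional increment of $\Psi$ is
\[
h\,D\Psi(X^+)\Big(J\big(F(X)+f'(X)\chi'+\tfrac12f''(X)\chi'^2\big)\Big).
\]
By~\eqref{eq:freeze}, the term $F(X)$ cancels the term $AJF$ in~\eqref{eq:linear}. In the two other terms we replace $D\Psi(X^+)$ by $D\Psi(X)$. The cost is $Ch[X^+-X](\norm{\chi'}+\norm{\chi'}^2)$, whose weighted expectation is $\OO(h^{5/3})$. The term linear in $\chi'$ then has mean zero. The quadratic term is evaluated by~\eqref{eq:images} and the bound $[Jv]\leq C\norm v_1$. We obtain
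\begin{equation}\label{eq:defect}
\frac1h\E[\rho A(\PP\Psi-\Psi)]
=-\frac12\E[\rho\,D\Psi(J\nabla A)]+\frac{\kappa_a\sqrt h}2\E[\rho A\,D\Psi(Jf'')]+\OO(h^{2/3}).
\end{equation}

\emph{Step 4: the coefficient.} The quantity $I_h=\frac12\E[\rho\,D\Psi(Jf'')]$ is bounded. For $A=1$, equations~\eqref{eq:identity},~\eqref{eq:step1} and~\eqref{eq:defect} give
\[
e(\varphi,h)=(\kappa_aI_h-\kappa_c\mathrm c_\varphi)\sqrt h+\OO(h^{2/3}).
\]
In particular, $e(\varphi,h)=\OO(\sqrt h)$. For $A=M$, the right side of~\eqref{eq:defect} is $-I_h+\OO(\sqrt h)$. By~\eqref{eq:poisson}, its left side is $\E[\rho M(e(\varphi,h)-\overline\varphi)]=-\mathrm c_\varphi+\OO(h^{2/9})$. Thus $I_h=\mathrm c_\varphi+\OO(h^{2/9})$, which completes the proof.
\end{proof}

\subsection{Second order with one evaluation}

In suitable variables, a step of Method~\ref{met:one} is a reflection, as in over-relaxation~\cite{Adler}. The reflection removes the even terms of the integration by parts, and the position of its centre removes the first odd term.

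\begin{proof}[Proof of Theorem~\ref{thm:two}]
Method~\ref{met:one} is of the form~\eqref{eq:class}, with $a=c=\frac12(1+s)^{-1/2}$ and $b=(1+(1+s)^{-1})a$. These functions satisfy Assumption~\ref{ass:method}. By~\eqref{eq:ergodic}, it suffices to bound $e(\varphi,h)$.

\emph{Step 1: the reflection.} Set
\[
K=\tfrac12(I+J),\qquad Q=\tfrac h4(I+\tfrac h2\Lambda)^{-1}.
\]
Then $KQ=\frac h4J$ and $K\Gamma=\Gamma-\frac h4J$. The operator $K^{-1}=2I-(I+\frac h2\Lambda)^{-1}$ is bounded on $\CC$. Let $X\sim\NN(0,K\Gamma)$ and $\eta\sim\NN(0,hJ)$ be independent, and put
\[
H=X+\tfrac12\eta,\qquad \zeta=K^{-1}X-H.
\]
The covariance of $H$ is $\Gamma$. The cross-covariance of $\zeta$ and $H$ is $K^{-1}K\Gamma-\Gamma=0$, and the covariance of $\zeta$ is $K^{-1}\Gamma-\Gamma=Q$. Hence $H\sim\nu$, and $\zeta$ is small and independent of $H$. The point $X$ and its successor $X'=JH+hJF(H)+H-X$ are
\begin{equation}\label{eq:reflection}
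X=K(H+\zeta),\qquad X'=K\big(H-\zeta+4QF(H)\big).
\end{equation}

\emph{Step 2: an approximate inverse of the post-processor.} Define
\[
T_\theta G(u)=\E G(u+\sqrt\theta\zeta),\qquad
\mathcal AG(u)=\frac12\int Q(x,y)D^2G(u)(\dd x\,\dd y),\qquad
g=\sum_{j=0}^3\frac{(-\mathcal A)^j}{j!}\rho .
\]
We have $\partial_\theta T_\theta=T_\theta\mathcal A$. Differentiating $T_\theta\sum_{j\leq3}(-\theta\mathcal A)^j\rho/j!$ in $\theta$ gives
\[
T_1g=\rho+r,\qquad r=-\frac16\int_0^1\theta^3T_\theta\mathcal A^4\rho\,\dd\theta .
\]
Since $\sup|Q(x,y)|\leq C\sqrt h$, the function $r$ and the total variation of each of its derivatives are bounded by $h^2$ times a moderate function.

We use~\eqref{eq:identity} with the signed measure $\sigma(\psi)=\E[g(K^{-1}X)\psi(X)]$. As $K^{-1}X=H+\zeta$,
\begin{equation}\label{eq:mass}
\sigma(1)=\E[T_1g(H)]=1+\OO(h^2),\qquad
\sigma(\overline\varphi)=\E[T_1g(H)\varphi(H)]=\OO(h^2).
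\end{equation}

\emph{Step 3: centring the reflection.} Condition on $H=u$, and put $m=2QF(u)$. By~\eqref{eq:reflection}, $\sigma(\PP\Psi-\Psi)=\int\mathcal D\,\dd\nu$, where
\[
\mathcal D(u)=\E\Big[g(u+\zeta)\Big(\Psi\big(K(u+2m-\zeta)\big)-\Psi\big(K(u+\zeta)\big)\Big)\Big].
\]
The Cameron--Martin formula for the shift by $m$ gives $\mathcal D(u)=\E[G(\zeta)\Theta(\zeta)]$, with
\begin{align*}
G(v)&=g(u+m+v)\exp\big(-2\langle F(u),v\rangle-\langle F(u),m\rangle\big),\\
\Theta(v)&=\Psi\big(K(u+m-v)\big)-\Psi\big(K(u+m+v)\big).
\end{align*}
The same formula gives
\[
\E G(v+\zeta)=e^{-2\langle F(u),v\rangle}(\rho+r)(u+v).
\]
By~\eqref{eq:Gibbs},
\[
e^{-2\langle F(u),v\rangle}\rho(u+v)=\rho(u)\exp\Big(\int_0^1f'(u)v^2\dd x+\frac13\int_0^1f''(u)v^3\dd x+\OO(\norm v^4)\Big).
\]
Therefore, up to measures whose total variation is $h^2$ times a moderate function,
\begin{equation}\label{eq:moments}
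\E DG(\zeta)=0,\qquad \E D^3G(\zeta)(v_1,v_2,v_3)=2\rho(u)\int_0^1f''(u)v_1v_2v_3\,\dd x .
\end{equation}

\emph{Step 4: five integrations by parts.} Let $\zeta'$ be an independent copy of $\zeta$, and let
\[
\Phi(\theta)=\E\big[G(\zeta)\Theta(\theta\zeta+\sqrt{1-\theta^2}\zeta')\big].
\]
Then $\mathcal D(u)=\Phi(1)$, and~\eqref{eq:IBP} applies with $R=Q$. Since $KQ(\cdot,x)=\frac h4J_x$, $[J_x]\leq C$ and $\norm{J_x}\leq Ch^{-1/2}$, the estimate~\eqref{eq:D} gives
\begin{equation}\label{eq:legs}
\big|D^k\Theta(v)(Q(\cdot,x_1),\dots,Q(\cdot,x_k))\big|\leq Ch^{(k+1)/2},\qquad 1\leq k\leq5 .
\end{equation}
At $\theta=0$, the two factors in~\eqref{eq:IBP} are independent. We obtain the following bounds, in which the constants are moderate functions of $u$.
\begin{itemize}
\item The function $\Theta$ is odd, so $\Phi(0)=\Phi''(0)=\Phi^{(4)}(0)=0$.
\item By~\eqref{eq:moments} and~\eqref{eq:legs}, $\Phi'(0)=\OO(h^3)$.
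\item By~\eqref{eq:moments},~\eqref{eq:D3} and~\eqref{eq:legs}, $\Phi'''(0)=\OO(h^3\log(1/h))+\OO(h^4)$.
\item The exponential factor in $G(\zeta)$ has $L^2(\Omega)$ norm at most $\exp(Ch(1+\norm u_2^2))$. By~\eqref{eq:moderate}, the expected total variation of $D^5G(\zeta)$ is moderate. Hence $\Phi^{(5)}(\theta)=\OO(h^3)$ on $[0,1]$, by~\eqref{eq:legs}.
\end{itemize}
Taylor's formula and integration against $\nu$ give $\sigma(\PP\Psi-\Psi)=\OO(h^3\log(1/h))$. The theorem follows from~\eqref{eq:identity} and~\eqref{eq:mass}.
\end{proof}

\section{Methods of arbitrary order}\label{sec:any}

Method~\ref{met:any} approximates a step that preserves $\mu_\infty$. This step combines an auxiliary Gaussian variable, as in the proximal sampler~\cite{LST}, with Hamiltonian dynamics in a Hilbert space~\cite{BPSS}. The stages are Picard iterates, a device used for Hamiltonian samplers in~\cite{LSV,CCLZ}. The point specific to our problem is that all modes of the small fluctuation $X_n-m_n$ rotate at the same frequency. This is why finitely many conditions suffice, uniformly over the spectrum of $\Lambda$.

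\subsection{An exactly invariant step}

Given $X$, define $m$ and $\eta$ as in Method~\ref{met:any}, and let $Y$ solve
\begin{equation}\label{eq:flow}
Y(t)=m+\cos(t)(X-m)+\sin(t)\eta+h\int_0^t\sin(t-s)JF(Y(s))\dd s .
\end{equation}

\begin{lemma}\label{lem:invariance}
If $X\sim\mu_\infty$, then $Y(\pi/2)\sim\mu_\infty$. Moreover, $\norm m$ has bounded moments, and
\[
r=\norm{X-m}+\norm\eta+h(1+\norm m)
\]
satisfies $(\E r^k)^{1/k}\leq Ch^{2/9}$ for each $k\geq1$.
\end{lemma}

\begin{proof}
Let $\Sigma=\frac h2J=(I-J)\Gamma$. Suppose first that $X\sim\nu$. The covariance of $m$ is $J^2\Gamma+J\Sigma=J\Gamma$, which is also its cross-covariance with $X$. Thus $m$, $X-m$ and $\eta$ are independent, and the last two have law $\NN(0,\Sigma)$. Passing to $X\sim\mu_\infty$ multiplies the joint law by $\rho(X)$. Since $\rho\in L^{1+\epsilon}(\nu)$ for some $\epsilon>0$, the moment bounds follow from Lemma~\ref{lem:small},~\eqref{eq:kolmogorov} and H\"older's inequality.

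Conditionally on $m$, the function $q=Y-m$ solves $\ddot q=-q+2\Sigma F(m+q)$. The law of $(q(0),\dot q(0))$ is proportional to $\rho(m+q)\,\NN(0,\Sigma)^{\otimes2}$. We show that the flow preserves this law.

Let $\Pi$ project onto finitely many modes. Replace the weight by $\rho(m+\Pi q)$ and the force by $2\Sigma\Pi F(m+\Pi q)$. On the range of $\Pi$, the flow preserves volume and the energy
\[
\tfrac12\langle q,\Sigma^{-1}q\rangle+\tfrac12\langle\dot q,\Sigma^{-1}\dot q\rangle-\log\rho(m+q).
\]
On the other modes it is a rotation, which preserves their Gaussian law. As $\Pi\to I$, the flows converge in $L^2(0,1)$ by Gronwall's lemma. The weights converge and are dominated by $C_m e^{C\norm q_2^2}$, which is integrable by Lemma~\ref{lem:small}. Invariance passes to the limit, and integrating over $m$ proves the claim.
\end{proof}

\subsection{Order and consistency}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
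\emph{Existence of the coefficients.} The measure $\cos(t)\dd t$ is a probability on $[0,\pi/2]$. As a linear form on $\TT_{5p}$, it lies in the convex hull of the compact set of point evaluations. Carath\'eodory's theorem gives nodes and weights $\beta_j\geq0$. Add nodes with weight zero until the evaluations span the dual of $\TT_{5p}$. The equations for the $\alpha_{ij}$ then have a solution. For any solution, taking $\tau=1$ shows that $\sum_j\beta_j=1$.

\emph{Local error.} Let $X\sim\mu_\infty$. For $\varepsilon\in[0,1]$, let $Y_\varepsilon$ solve
\[
Y_\varepsilon(t)=m+\varepsilon\Big(\cos(t)(X-m)+\sin(t)\eta+h\int_0^t\sin(t-s)JF(Y_\varepsilon(s))\dd s\Big).
\]
For small $h$, the right side is a contraction on $C([0,\pi/2];\CC)$. The solution is smooth in $\varepsilon$, and $\norm{Y_\varepsilon-m}+\norm{\partial_\varepsilon Y_\varepsilon}\leq Cr$. For $k\geq2$,
\[
\partial_\varepsilon^kY_\varepsilon(t)=h\int_0^t\sin(t-s)J\Big(k\,\partial_\varepsilon^{k-1}F(Y_\varepsilon(s))+\varepsilon\,\partial_\varepsilon^kF(Y_\varepsilon(s))\Big)\dd s .
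\]
The term $f'(Y_\varepsilon)\partial_\varepsilon^kY_\varepsilon$ on the right can be absorbed in the left side. Since $h\leq r$, induction gives
\[
\norm{\partial_\varepsilon^kY_\varepsilon}+\norm{\partial_\varepsilon^kF(Y_\varepsilon)}\leq Cr^k,\qquad k\geq1.
\]
At $\varepsilon=0$, both derivatives belong to $\TT_k\otimes\CC$. This also follows by induction, because $Y_0=m$ is constant in $t$, $\TT_j\TT_k\subset\TT_{j+k}$, and convolution with the sine maps $\TT_k$ into $\TT_{k+1}$.

By Taylor's formula, $F(Y)$ is uniformly within $Cr^{5p}$ of an element of $\TT_{5p}\otimes\CC$. The quadratures~\eqref{eq:conditions} therefore have error at most $Cr^{5p}$ on $F(Y)$. The stage errors $\delta_k=\max_i\norm{H^{i,k}-Y(\theta_i)}$ satisfy
\[
\delta_1\leq Ch(1+\norm m+r),\qquad \delta_{k+1}\leq Ch\delta_k+Chr^{5p}.
\]
The successor $X'$ of $X$ satisfies
\[
\norm{X'-Y(\pi/2)}\leq Ch\delta_p+Chr^{5p}\leq Ch^{p+1}(1+\norm m+r)+Chr^{5p}.
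\]
Let $\PP$ now be the transition operator of Method~\ref{met:any}. Since $5p\cdot\frac29\geq p$, Lemma~\ref{lem:invariance} gives
\begin{equation}\label{eq:local}
\mathcal W_2(\mu_\infty\PP,\mu_\infty)\leq Ch^{p+1}.
\end{equation}

\emph{Stability.} Take two inputs with pointwise distance $d$ and use the same noise. Their stages $H^{i,1}$ differ by at most $(\cos\theta_i+(1-\cos\theta_i)J)d$. By induction, their stages $H^{i,k}$ differ by at most $P_{i,k}(J)d$, where the polynomial $P_{i,k}$ has nonnegative coefficients and $P_{i,k}(1)\leq1+Ch$. The outputs differ by at most $JP(J)d$, where
\[
P=1+hL\sum_j\beta_jP_{j,p},\qquad P(1)\leq1+hL+Ch^2 .
\]
Since $\norm J\leq1$, the $n$-step map has Lipschitz constant at most $P(1)^n\norm{J^n}\leq Ce^{-\gamma t_n/2}$, by~\eqref{eq:resolvent}. With~\eqref{eq:local}, we conclude that
\begin{align*}
\mathcal W_2(\delta_{X_0}\PP^N,\mu_\infty)
&\leq\mathcal W_2(\delta_{X_0}\PP^N,\mu_\infty\PP^N)+\sum_{n<N}\mathcal W_2(\mu_\infty\PP^{n+1},\mu_\infty\PP^n)\\
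&\leq C(1+\norm{X_0})e^{-\gamma t_N/2}+Ch^p .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:consistency}]
Let $Z_n$ and $Z(t)$ be the numerical and exact solutions for $f=0$ and zero initial value. Each Fourier coefficient of $Z_n-Z(t_n)$ tends to zero in mean square, uniformly for $t_n\leq T$. The $k$-th coefficients of $Z_n$ and $Z(t_n)$ have variance at most $1/(2\lambda_k)$, which is summable. Hence $\max_{t_n\leq T}\E\norm{Z_n-Z(t_n)}_2^2\to0$.

Both methods can be written as
\[
X_n=J^nX_0+Z_n+h\sum_{l<n}J^{n-l}F_l(X_l),
\]
where the random maps $F_l$ are uniformly Lipschitz on $L^2$. The path $t\mapsto u(t)$ is continuous in $L^2(\Omega;L^2)$, the noise terms are small, and $J\to I$ strongly. It follows that $F_l(u(t_l))-F(u(t_l))\to0$ in $L^2(\Omega;L^2)$, uniformly for $t_l\leq T$.

We also have $J^nX_0-e^{-t_n\Lambda}X_0\to0$ in $L^2$, uniformly for $t_n\leq T$, and $\norm{J^n-e^{-t_n\Lambda}}_{L^2\to L^2}\leq C/n$. By the mild formulation of~\eqref{eq:SPDE}, the sequence $u(t_n)$ therefore satisfies the displayed recursion up to a residual that tends to zero uniformly. The discrete Gronwall lemma concludes the proof.
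\end{proof}

\section{Conclusion}\label{sec:conclusion}

Integrating the defect of one step against the Gibbs measure, without expanding the linear part, determines the order of the method of~\cite{BV} for the nonlinear equation~\eqref{eq:SPDE}. The order is $1/2$, because one order condition must hold after integration over all frequencies. This is a defect of that method and not a barrier. One evaluation of the nonlinearity per step gives order two up to a logarithm, and finitely many evaluations give any order.

The results concern the discretisation in time of the scalar equation in one space dimension, under the dissipativity condition of~\cite{BV}. We have not shown that the logarithm in Theorem~\ref{thm:two} is necessary. The conditions~\eqref{eq:conditions} are sufficient, and we have made no attempt to minimise the number of stages or to test the methods numerically. Nonconvex potentials would require another proof of the stability estimates. Systems without a gradient structure have no explicit Gibbs density, and would require a different argument.

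\end{document}
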